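\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sat}{sat}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\K}{\mathcal{K}}

\title{Sparse saturated subgraphs of grids and other Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how few edges a maximal $F$-free subgraph of a high-dimensional Cartesian product can have. Morrison, Noel, and Scott proved that bounded average degree is possible when the host is a hypercube and $F$ is a fixed subcube, and they asked what happens in grids and Hamming graphs. We show that bounded average degree is possible in every Cartesian product of bounded-degree graphs, and for every $2$-connected cubical graph $F$ whose cycle space is spanned by $4$-cycles. This includes all fixed grids of dimension at least two and all $2$-connected median graphs. We also settle their question on axis-aligned copies of $P_r^m$ in $P_k^d$, and their problem on $K_r^m$ in $K_k^d$ for large $d$. In both cases the saturation number is $\Theta(k^d)$ when $r=2$, and we find its exact leading term, of order $dk^d$, when $r\ge3$.
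\end{abstract}

\section{Introduction}

Let $\Gamma$ and $F$ be graphs. A spanning subgraph $G$ of $\Gamma$ is \emph{$(\Gamma,F)$-saturated} if it has no subgraph isomorphic to $F$, while $G+e$ has one for every $e\in E(\Gamma)\setminus E(G)$. The least number of edges in such a graph is denoted by $\sat(\Gamma,F)$. We write $\bx$ for the Cartesian product and $H^d$ for the product of $d$ copies of $H$. With $P_k$ the path on $k$ vertices, $P_k^d$ is a grid, $K_k^d$ is a Hamming graph, and $Q_d=K_2^d$ is the hypercube. A graph is \emph{cubical} if it is a subgraph of some hypercube.

For complete hosts, the subject goes back to Erd\H{o}s, Hajnal, and Moon \cite{EHM}, who determined $\sat(K_n,K_r)$. K\'aszonyi and Tuza \cite{KT} later proved that $\sat(K_n,F)=O(n)$ for every fixed $F$, and Pikhurko \cite{P} extended this to hypergraphs. Many further results are collected in the survey \cite{CFFS}.

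Much less is known when the host is a product. Choi and Guan \cite{CG} found $(Q_d,Q_2)$-saturated graphs containing about a quarter of the edges of $Q_d$, and Santolupo (see \cite{CFFS}) conjectured that this is optimal. Johnson and Pinto \cite{JP} disproved the conjecture by showing that $\sat(Q_d,Q_2)=O(2^d)$. Morrison, Noel, and Scott \cite{MNS} then proved that $\sat(Q_d,Q_m)=\Theta(2^d)$ for every fixed $m\ge2$. Forbidden trees in the hypercube were studied by Gandhi and Kim \cite{GK}.

A copy of $P_r^m$ in $P_k^d$ is \emph{axis aligned} if its vertex set is a product of $m$ intervals of size $r$ and $d-m$ singletons. Let $\sat^*(P_k^d,P_r^m)$ be the saturation number when only these copies are forbidden. For $r=2$ every copy is axis aligned. Having solved the corresponding weak saturation problem, Morrison, Noel, and Scott raised the following.

\begin{question}[{\cite[Section 4.1]{MNS}}]\label{question}
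Is $\sat^*(P_k^d,P_r^m)=o(|E(P_k^d)|)$? Is it even $O(k^d)$? What is $\sat(K_k^d,K_r^m)$?
\end{question}

Our main result is a linear bound of K\'aszonyi--Tuza type, in which both the host and the forbidden graph range over large classes. Call $F$ \emph{square-generated} if it is $2$-connected and cubical, and its cycle space over $\mathbb{F}_2$ is spanned by its $4$-cycles. Examples are all products of at least two nontrivial trees, all $2$-connected subgraphs of $\mathbb{Z}^2$ whose bounded faces are unit squares, and all $2$-connected median graphs (see \cite{Che}).

\begin{theorem}\label{main1}
Let $F$ be square-generated and let $\Delta\ge1$. There is a constant $C=C(F,\Delta)$ such that the following holds. If $\Gamma=H_1\bx\cdots\bx H_d$, where all degrees in all the $H_i$ lie between $1$ and $\Delta$, then
\[
\tfrac12|V(\Gamma)|\le \sat(\Gamma,F)\le C\,|V(\Gamma)|.
\]
\end{theorem}

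The constant depends neither on $d$ nor on the orders of the factors. In particular, for fixed $r,m\ge2$ we have
\begin{equation}\label{allcopies}
\sat(P_k^d,P_r^m)=\Theta(k^d)
\end{equation}
uniformly in $k\ge2$ and $d$. The theorem also applies to tori and, for fixed $k$, to Hamming graphs. To our knowledge it is new even for $\Gamma=Q_d$, unless $F$ is itself a hypercube.

Theorem \ref{main1} gives the case $r=2$ of the next result, which answers Question \ref{question} in high dimension.

\begin{theorem}\label{main2}
Fix $k\ge r\ge2$ and $m\ge2$, and let $d\to\infty$. If $r=2$, then both $\sat^*(P_k^d,P_r^m)$ and $\sat(K_k^d,K_r^m)$ are $\Theta(k^d)$. If $r\ge3$, then
\begin{align*}
\sat^*(P_k^d,P_r^m)&=\left(k-1-\left\lfloor\frac kr\right\rfloor-\left\lfloor\frac{k-1}r\right\rfloor+o(1)\right)dk^{d-1},\\
\sat(K_k^d,K_r^m)&=\left(\binom k2-\binom{k-r+2}2+o(1)\right)dk^{d-1}.
\end{align*}
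\end{theorem}

Thus the first two parts of Question \ref{question} have a positive answer exactly when $r=2$. The negative answer for $r\ge3$ is easy, and the work there lies in the matching upper bound. By \eqref{allcopies}, that negative answer is caused entirely by the alignment condition.

The paper proceeds as follows. Section \ref{sec:prelim} contains the lower bounds and introduces forcing sets, which are our main tool. In Section \ref{sec:critical}, we find a sparse set that is just short of being forcing. In Section \ref{sec:cube}, we place many copies of the resulting structure in the host and prove Theorem \ref{main1}. Section \ref{sec:aligned} completes the proof of Theorem \ref{main2}, and Section \ref{sec:conclu} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We dispose of the lower bounds first. In Theorem \ref{main1}, the graph $F$ has minimum degree at least two. Hence a saturated graph has no isolated vertex, which gives the lower bound there.

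A \emph{line} of $H^d$ is a copy of $H$ obtained by fixing all coordinates but one. If $H$ has $k$ vertices, then the $dk^{d-1}$ lines partition the edges. For $k\ge r\ge 3$, put
\[
\sigma(P_k)=k-1-\left\lfloor\frac kr\right\rfloor-\left\lfloor\frac{k-1}r\right\rfloor,\qquad
\sigma(K_k)=\binom k2-\binom{k-r+2}2 .
\]

\begin{proposition}\label{lower}
Let $k\ge r\ge3$ and $d\ge m\ge2$. Then
\[
\sat^*(P_k^d,P_r^m)\ge\sigma(P_k)\,dk^{d-1}\quad\text{and}\quad\sat(K_k^d,K_r^m)\ge\sigma(K_k)\,dk^{d-1}.
\]
Moreover, there is a $(P_k,P_r)$-saturated graph with $\sigma(P_k)$ edges, and a $(K_k,K_r)$-saturated graph with $\sigma(K_k)$ edges.
\end{proposition}

\begin{proof}
In a saturated subgraph of the grid, each missing edge completes a copy of $P_r$ inside its own line. So on each line, any two consecutive components have at least $r$ vertices in total. Suppose that a line misses $g$ edges. Pairing up its $g+1$ components gives $k\ge r(g+1)/2$ if $g$ is odd, and $k\ge rg/2+1$ if $g$ is even. In both cases $g\le\lfloor k/r\rfloor+\lfloor(k-1)/r\rfloor$. Equality is attained by a $(P_k,P_r)$-saturated graph: take components of orders $1,r-1,1,r-1,\dots$, using $\lfloor k/r\rfloor$ such pairs, and put any remaining vertices in one last component.

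Every clique of $K_k^d$ lies in a line. So in a saturated subgraph, each missing edge completes a copy of $K_r$ inside its own line. The theorem of Erd\H{o}s, Hajnal, and Moon \cite{EHM} says that a $k$-vertex graph in which every missing edge completes a new $K_r$ has at least $\sigma(K_k)$ edges. Equality is attained by the join of $K_{r-2}$ with an independent set, which is $K_r$-free.
\end{proof}

Note that $\sigma(P_k)\ge\lfloor (k+1)/3\rfloor\ge(k-1)/3$. So for $r\ge3$, at least a third of the edges of the grid are needed, however $k$ and $d$ grow.

To see why cubical graphs behave differently, let $D$ be a dense $C_4$-free graph and consider the product of $D$ with a large star. Keep all the star edges, but keep the copy of $D$ only over the center. The result is $C_4$-free and sparse, and adding any edge of $D$ over a leaf creates a $C_4$. This idea, together with Hamming codes and edge colorings that avoid short cycles, underlies the constructions of Johnson and Pinto \cite{JP} and of Morrison, Noel, and Scott \cite{MNS}, and we use all three ingredients. For general $F$, however, we do not try to make every single edge over a leaf create $F$. We only ask that a \emph{tree} of such edges does.

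From here until the end of Section \ref{sec:cube}, $F$ is a fixed square-generated graph and $t=|V(F)|$.

\begin{definition}
Given graphs $M$ and $D$ and a set $A\subseteq V(M)$, let $M[A,D]$ be the spanning subgraph of $M\bx D$ with the following edges:
\begin{itemize}
\item $(u,y)(u',y)$ for all $uu'\in E(M)$ and $y\in V(D)$;
\item $(u,y)(u,y')$ for all $u\in A$ and $yy'\in E(D)$.
\end{itemize}
The set $A$ is \emph{forcing} in $M$ if $M[A,T]$ contains $F$ for some tree $T$.
\end{definition}

A superset of a forcing set is forcing. Since $F$ is connected, the tree $T$ can always be taken to have at most $t$ vertices. The next two statements are where the assumption on the cycle space is used.

\begin{observation}\label{linked}
If the edges of $F$ are colored so that every $4$-cycle is monochromatic, then only one color is used.
\end{observation}

\begin{proof}
Every cycle of $F$ is a sum of $4$-cycles. Hence its edges of any one color form a subgraph with all degrees even, and so the cycle is monochromatic. In a $2$-connected graph, any two edges lie on a common cycle.
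\end{proof}

\begin{lemma}\label{forcing}
Let $A\subseteq V(M)$ and let $D$ be a graph with at least one vertex.
\begin{enumerate}
\item If $A$ is not forcing and $D$ has no cycle of length $3$ or $4$, then $M[A,D]$ is $F$-free.
\item If $A$ is forcing and $e(D)\ge t|V(D)|$, then $M[A,D]$ contains $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, suppose that $(f_1,f_2)$ is an embedding of $F$ in $M[A,D]$. The map $f_2$ sends each edge of $F$ to an edge or a vertex of $D$, so it induces a homomorphism $\pi_1(F)\to\pi_1(D)$. The image is a subgroup of a free group, and is therefore free. If it were nontrivial, it would map onto $\mathbb{Z}/2\mathbb{Z}$, and we would obtain a nonzero linear functional on the cycle space $H_1(F;\mathbb{F}_2)$. This functional would vanish on all $4$-cycles, because closed walks of length at most four in $D$ are contractible. That is impossible, as the $4$-cycles span the cycle space.

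Hence the image is trivial, and $f_2$ lifts to a map $\tilde f_2$ into the universal cover of a component of $D$. The image of $\tilde f_2$ is a finite tree $T$. The map $(f_1,\tilde f_2)$ is injective because $(f_1,f_2)$ is, so it embeds $F$ in $M[A,T]$. This contradicts the assumption on $A$.

For the second part, $D$ has a subgraph of minimum degree at least $t$. Therefore it contains every tree with at most $t$ vertices.
\end{proof}

We also need two facts about the host. Let $S_n$ be the star with center $0$ and leaf set $[n]=\{1,\dots,n\}$.

\begin{lemma}\label{coloring}
There is $q=q(\Delta)$ such that every Cartesian product of graphs of maximum degree at most $\Delta$ has a $q$-edge-coloring with no monochromatic cycle of length $3$ or $4$.
\end{lemma}

\begin{proof}
Give the $i$th factor a proper vertex coloring $\chi_i$ with values in $\{0,\dots,\Delta\}$, and a proper edge coloring with $2\Delta-1$ colors. Let $f(x)$ be the residue of $\sum_i\chi_i(x_i)$ modulo $2\Delta+1$. Color an edge $xy$ by its color in its own factor together with the set $\{f(x),f(y)\}$. Since $f(x)\ne f(y)$, each color class is bipartite.

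A $4$-cycle that changes only one coordinate is properly colored. Any other $4$-cycle is the product of two edges. It has two opposite vertices at which the sums $\sum_i\chi_i(x_i)$ differ by a number between $2$ and $2\Delta$. On a monochromatic $4$-cycle, however, $f$ takes equal values at opposite vertices.
\end{proof}

Suppose that all degrees of $H$ lie between $1$ and $\Delta$, and fix a maximal matching of $H$. Every unmatched vertex has a matched neighbor, and every matched vertex has at most $\Delta-1$ unmatched neighbors. So at least a $1/\Delta$ fraction of the vertices are matched. We call the edges of the matching and the unmatched vertices the \emph{cells} of $H$.

\begin{lemma}\label{stars}
Let $B$ be a product of at least $b$ graphs whose degrees lie between $1$ and $\Delta$. If $n+1$ is a power of two and $1\le n\le b/(2\Delta)$, then all but at most a $4\Delta/b$ fraction of $V(B)$ can be covered by vertex-disjoint copies of $S_n$.
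\end{lemma}

\begin{proof}
The products of cells partition $V(B)$ into hypercubes. The dimension of the one containing a uniformly random vertex is a sum of independent indicators, with mean $\mu\ge b/\Delta$ and variance at most $\mu$. By Chebyshev's inequality, it is smaller than $n$ with probability at most $4/\mu\le4\Delta/b$. A hypercube of dimension at least $n$ splits into copies of $Q_n$, and the Hamming code \cite{H} splits $Q_n$ into copies of $S_n$.
\end{proof}

\section{Finding a sparse critical set}\label{sec:critical}

The aim of this section is to find, in a product of stars, a set that is not forcing but becomes forcing when almost any vertex of a suitable set $U$ is added.

\begin{lemma}\label{critical}
There are integers $\ell\ge j\ge1$, depending only on $F$, with the following property. Let $n\ge t$, and put
\[
M=S_n^{\,j}\bx S_t^{\,\ell-j}\qquad\text{and}\qquad U=[n]^j\times\{0\}^{\ell-j}.
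\]
Then there is a set $A\subseteq V(M)$ such that
\begin{enumerate}
\item[(a)] $A$ is not forcing in $M$;
\item[(b)] $A\cup\{p\}$ is forcing in $M$ for every $p\in U\setminus A$;
\item[(c)] every vertex of $A\setminus U$ has a zero among its first $j$ coordinates;
\item[(d)] $|A\cap U|\le jtn^{j-1}$.
\end{enumerate}
\end{lemma}

We first choose $\ell$ and $j$, and find a set that becomes forcing when all of $U$ is added.

\begin{claim}\label{types}
There are $\ell\ge j\ge1$ such that, for every $n\ge t$, some set $A_0\subseteq V(M)\setminus U$ satisfies (a) and (c), while $A_0\cup U$ is forcing.
\end{claim}

\begin{proof}
Let $\ell$ be the largest integer for which $S_t^{\,\ell}$ is $F$-free. It exists because $F$ is cubical, and $\ell\ge1$ because $F$ has a cycle. Consider any product of $\ell$ stars, each with at least $t$ leaves. Define the \emph{support} of a vertex to be the set of its nonzero coordinates. A copy of $F$ uses at most $t$ leaves of each star, and the leaves of each star can be permuted freely. Hence this product is $F$-free. For the same reason, whether the set of vertices with support in a given family is forcing does not depend on the sizes of the stars.

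List the subsets of $[\ell]$ as $I_1,I_2,\dots$ in nondecreasing order of size. The empty set of vertices is not forcing, since $F$ is connected. The whole vertex set is forcing, since $S_t^{\,\ell}\bx S_t$ contains $F$. Let $i$ be the least index such that the vertices with supports $I_1,\dots,I_i$ form a forcing set.

A single vertex is not forcing, because joining copies of an $F$-free graph by bridges creates no $2$-connected subgraph isomorphic to $F$. Thus $I_i\neq\emptyset$, and after renumbering the coordinates we have $I_i=[j]$ with $j\ge1$. The vertices of $M$ with support $[j]$ are precisely those of $U$. Let $A_0$ consist of the vertices with supports $I_1,\dots,I_{i-1}$. None of these supports contains $[j]$, which gives (c).
\end{proof}

We now refine $A_0$ one coordinate at a time. The use of interchangeable vertices is in the spirit of the arguments of K\'aszonyi and Tuza \cite{KT} and Pikhurko \cite{P}. For $0\le i\le j$, an \emph{$i$-cylinder} is the set of all vertices of $U$ with prescribed first $i$ coordinates. Given $A_i$ with $i<j$, obtain $A_{i+1}$ by adding $(i+1)$-cylinders to $A_i$ for as long as this can be done without producing a forcing set. For every $i$, the set $A_i$ is not forcing, $A_i\cap U$ is a union of $i$-cylinders, and adding any other $i$-cylinder makes $A_i$ forcing.

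\begin{claim}\label{few}
For $0\le i<j$, we have $|A_{i+1}\setminus A_i|\le tn^{j-1}$.
\end{claim}

\begin{proof}
Let $Y$ be an $i$-cylinder not contained in $A_i$. Suppose that $A_{i+1}$ contains $t$ of the $(i+1)$-cylinders inside $Y$, and let $N\subseteq[n]$ be the set of their $(i+1)$st coordinates. There is a copy of $F$ in $M[A_i\cup Y,T]$ for some tree $T$. Permuting the leaves of the $(i+1)$st star preserves both $A_i$ and $Y$. So we may assume that all the leaves of this star used by the copy lie in $N$. The copy then lies in $M[A_{i+1},T]$, a contradiction.

Hence each of the $n^i$ cylinders of level $i$ contributes fewer than $t$ new $(i+1)$-cylinders, each of size $n^{j-i-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{critical}]
Take $A=A_j$. The $j$-cylinders are single vertices, so (a) and (b) hold. Since $A\setminus U=A_0$, we have (c), and Claim \ref{few} gives (d).
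\end{proof}

\section{When $\Gamma$ has a hypercube factor}\label{sec:cube}

Say that a graph $\Gamma$ is \emph{$C$-controlled} if it has an $F$-free spanning subgraph $G_0$ such that every $F$-free graph $G$ with $G_0\subseteq G\subseteq\Gamma$ has at most $C|V(\Gamma)|$ edges. Taking $G$ maximal shows that $\sat(\Gamma,F)\le C|V(\Gamma)|$ in this case. We first treat hosts with one extra factor, which will hold the small stars of Lemma \ref{critical}.

\begin{lemma}\label{cubefactor}
There are constants $s$ and $C_0$, depending only on $F$ and $\Delta$, such that $\Gamma=Q_s\bx H_1\bx\cdots\bx H_d$ is $C_0$-controlled whenever $d\ge0$ and all degrees in the $H_i$ lie between $1$ and $\Delta$.
\end{lemma}

The graph $G_0$ will be a union of graphs $M[A,D]$, called pieces. The difficulty is that almost every vertex must lie in several pieces, so a copy of $F$ might spread over more than one of them. By Observation \ref{linked}, it is enough to prevent this for $4$-cycles. We begin by arranging it inside $Q_s$.

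\begin{claim}\label{subcubes}
Let $a\ge0$ and let $\Lambda$ be a finite set. There are an integer $s$ and $a$-dimensional subcubes $C_{z,\lambda}$ of $Q_s$, indexed by $(z,\lambda)\in V(Q_s)\times\Lambda$, such that $z\in C_{z,\lambda}$ and
\begin{enumerate}
\item[(i)] subcubes with different indices share at most one vertex;
\item[(ii)] every $4$-cycle in the union of the subcubes lies in one of them.
\end{enumerate}
\end{claim}

\begin{proof}
Call any indexed family of $a$-dimensional subcubes with $z\in C_{z,\lambda}$ a \emph{system}. There is a trivial system in $Q_a$. Given a system in a cube $Q$, let $Q'$ be the cube with one coordinate $(\kappa,i)$ for each index $\kappa$ and each direction $i$ of $C_\kappa$. Let $\psi\colon V(Q')\to V(Q)$ be the $\mathbb{F}_2$-linear map with $\psi(e_{(\kappa,i)})=e_i$. For $y\in V(Q')$ and $\lambda\in\Lambda$, put $\kappa=(\psi(y),\lambda)$, and let $C'_{y,\lambda}$ be the subcube through $y$ with the directions $(\kappa,i)$. This defines a system in $Q'$. The map $\psi$ sends $C'_{y,\lambda}$ isomorphically onto $C_\kappa$, and we call $C'_{y,\lambda}$ a \emph{lift} of $C_\kappa$.

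Lifts belonging to different indices $\kappa$ have no direction in common, so they share at most one vertex. Two lifts $C'_{y,\lambda}$ and $C'_{y',\lambda}$ of the same $C_\kappa$, with $y\ne y'$, are parallel. They are distinct, because $\psi(y)=\psi(y')$ and $\psi$ is injective on each. Hence they are disjoint. So the new system satisfies (i).

Now suppose that the old system satisfies (i), and take a $4$-cycle in the union of the lifts, with directions $(\kappa,i)$ and $(\kappa',i')$. Each of its vertices lies in a lift of $C_\kappa$ and in a lift of $C_{\kappa'}$. Since $\psi$ takes different values on adjacent vertices, $C_\kappa$ and $C_{\kappa'}$ share two vertices, and so $\kappa=\kappa'$. The lifts of $C_\kappa$ are disjoint, so the cycle lies in one of them. Applying the construction twice proves the claim.
\end{proof}

Let $q$ be as in Lemma \ref{coloring}, and let $\ell$ and $j$ be as in Lemma \ref{critical}. Apply Claim \ref{subcubes} with $a=t(\ell-j)$ and $\Lambda=\{1,2\}\times[q]$. This determines $s$. Write $\K=V(Q_s)\times\{1,2\}\times[q]$. For each $\kappa=(z,h,c)\in\K$, choose a copy $Z_\kappa$ of $S_t^{\,\ell-j}$ in $C_\kappa$ whose all-zero vertex is $z$.

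All implicit constants below depend only on $F$ and $\Delta$. We may assume that $d$ is large, since otherwise $\Gamma$ has bounded degree and the empty graph serves as $G_0$. Divide the factors $H_1,\dots,H_d$ into $j|\K|$ groups, each of size at least $b=\lfloor d/(j|\K|)\rfloor$. Assign $j$ groups to each $\kappa\in\K$, and let $X_\kappa$ be the product of the factors in these groups. For $h\in\{1,2\}$, let $L_h$ be the product of those $X_\kappa$ for which the second entry of $\kappa$ is $h$. Thus
\[
\Gamma=Q_s\bx L_1\bx L_2 .
\]
Color the edges of $L_1$ and of $L_2$ as in Lemma \ref{coloring}.

Let $n$ be the largest integer not exceeding $b/(2\Delta)$ such that $n+1$ is a power of two. Then $n=\Theta(d)$, and we take $M$, $U$, and $A$ from Lemma \ref{critical}. Applying Lemma \ref{stars} to each group, we cover all but an $O(1/d)$ fraction of each $X_\kappa$ by disjoint copies of $S_n^{\,j}$, which we call \emph{tiles}. Fix an identification of each tile with $S_n^{\,j}$.

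A vertex of $X_\kappa$ is \emph{ordinary} if it lies in a tile and corresponds to some $p\in[n]^j$ with $(p,0,\dots,0)\notin A$. A vertex of $L_h$ or of $\Gamma$ is ordinary if all its coordinates in the graphs $X_\kappa$ are ordinary. The remaining vertices are \emph{rare}. By Lemma \ref{critical}(d),
\begin{equation}\label{rare}
\text{the number of rare vertices of $\Gamma$ is }O(|V(\Gamma)|/d).
\end{equation}

For $\kappa=(z,h,c)$, let $D_\kappa$ be the graph on the ordinary vertices of $L_{3-h}$ formed by the edges of color $c$. Choose a tile of $X_\kappa$, and an ordinary vertex in each of the other factors $X_{\kappa'}$ of $L_h$. The product of this tile, these vertices, and $Z_\kappa$ is a copy of $M$ in $Q_s\bx L_h$. The corresponding copy of $M[A,D_\kappa]$ in $\Gamma$ is a \emph{piece of type $\kappa$}. Let $G_0$ be the spanning subgraph of $\Gamma$ formed by all pieces of all types. Pieces of the same type are vertex-disjoint.

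\begin{observation}\label{pieces}
The following hold.
\begin{enumerate}
\item A rare vertex lies in at most one piece.
\item In a piece of type $\kappa$, an edge between a rare vertex and an ordinary vertex changes only the $X_\kappa$-coordinate.
\item In a piece of type $\kappa$, an edge between two ordinary vertices changes only the $Q_s$-coordinate, and it projects to an edge of $Z_\kappa$.
\item The pieces are edge-disjoint.
\end{enumerate}
\end{observation}

\begin{proof}
In a piece of type $\kappa$, the $X_{\kappa'}$-coordinate of every vertex is ordinary for all $\kappa'\ne\kappa$. This gives the first two statements. Every edge of a tile has an end with a zero coordinate, and this end is rare. The edges coming from $D_\kappa$ lie over vertices of $A$, so their ends are rare by Lemma \ref{critical}(c) and the definition of ordinary vertices. This gives the third statement. The fourth follows from the first and the third, because the graphs $Z_\kappa$ are edge-disjoint by Claim \ref{subcubes}(i).
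\end{proof}

\begin{claim}\label{free}
Every $4$-cycle of $G_0$ lies in a single piece. Consequently, $G_0$ is $F$-free.
\end{claim}

\begin{proof}
Suppose first that all four vertices are ordinary. The cycle then projects to a $4$-cycle in the union of the $Z_\kappa$. By Claim \ref{subcubes}, its edges all belong to pieces of the same type, and hence to the same piece.

Otherwise, write the cycle as $uxwy$ with $u$ rare. Let $\Pi$ be the piece containing $u$, and let $\kappa$ be its type. Then $ux,uy\in E(\Pi)$. Suppose, without loss of generality, that $wy$ lies in another piece $\Pi'$, of type $\kappa'$. Since $y$ lies in both pieces, $y$ is ordinary and $\kappa'\ne\kappa$.
\smallskip

\textbf{Case 1}: $w$ is rare. Then $wx\in E(\Pi')$, so $x$ also lies in both pieces and is ordinary. By Observation \ref{pieces}, the vertices $x$ and $y$ agree with $u$ outside $X_\kappa$, and they agree with $w$ outside $X_{\kappa'}$. Hence $x=y$, a contradiction.
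\smallskip

\textbf{Case 2}: $w$ is ordinary. Then $wy$ projects to an edge of $Z_{\kappa'}$, while $uy$ changes only the $X_\kappa$-coordinate. So the cycle is the product of these two edges, and $ux$ projects to the same edge of $Q_s$ as $wy$. As $ux\in E(\Pi)$, this edge lies in both $Z_\kappa$ and $Z_{\kappa'}$, contrary to Claim \ref{subcubes}(i).
\smallskip

Now color each edge of $G_0$ by its piece. By Observation \ref{linked}, any copy of $F$ lies in a single piece. But each piece is $F$-free, by Lemmas \ref{forcing} and \ref{critical}(a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{cubefactor}]
Let $G$ be $F$-free with $G_0\subseteq G\subseteq\Gamma$. At most $s|V(\Gamma)|$ edges change the $Q_s$-coordinate. The maximum degree of $\Gamma$ is $O(d)$, so by \eqref{rare} only $O(|V(\Gamma)|)$ edges have a rare end.

To count the other edges, fix $\kappa=(z,h,c)$ and an ordinary vertex $y$ of $L_h$. Let $D$ be the spanning subgraph of $D_\kappa$ consisting of those edges whose copy over $(z,y)$ belongs to $G$. The pair $(z,y)$ lies in the copy of $M$ that defines some piece of type $\kappa$, and there it corresponds to a vertex $p\in U\setminus A$. Thus $G$ contains $M[A\cup\{p\},D]$. By Lemmas \ref{critical}(b) and \ref{forcing}, we have $e(D)<t|V(L_{3-h})|$. Every remaining edge of $G$ is counted for some choice of $z,h,c,y$, so there are at most $2qt|V(\Gamma)|$ of them.
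\end{proof}

It remains to remove the extra factor, which we do by finding it among the first few coordinates.

\begin{proof}[Proof of Theorem \ref{main1}]
Fix a maximal matching in each $H_i$, and let $s$ and $C_0$ be as in Lemma \ref{cubefactor}. For $x\in V(\Gamma)$, let $\tau(x)$ be the least $i\ge0$ such that $s$ of the vertices $x_1,\dots,x_i$ are matched. If there is no such $i$, put $\tau(x)=d$. Let $x$ be uniformly random. For $i\le d$, the event $\tau(x)\ge i$ depends only on $x_1,\dots,x_{i-1}$. Counting the matched coordinates among the first $\tau(x)$ therefore gives
\[
s\ge\sum_{i=1}^d\Pr(\tau(x)\ge i)\Pr(x_i\text{ is matched})\ge\frac{\mathbb{E}\,\tau(x)}{\Delta}.
\]

Suppose that $x$ has at least $s$ matched coordinates, and let $i=\tau(x)$. The product of the cells of $x_1,\dots,x_i$ with $H_{i+1},\dots,H_d$ is a copy of $Q_s\bx H_{i+1}\bx\cdots\bx H_d$, and $\tau$ is constant on it. Two such copies are equal or vertex-disjoint. Let $G_0$ be the union of the graphs provided by Lemma \ref{cubefactor} in these copies. It is $F$-free because $F$ is connected.

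An $F$-free graph containing $G_0$ has at most $C_0|V(\Gamma)|$ edges in the copies. Any other edge at a vertex $x$ changes one of the first $\tau(x)$ coordinates, so there are at most $\Delta\sum_x\tau(x)\le s\Delta^2|V(\Gamma)|$ such edges. Hence $\Gamma$ is $(C_0+s\Delta^2)$-controlled. The lower bound was proved in Section \ref{sec:prelim}.
\end{proof}

\section{$P_r^m$- and $K_r^m$-saturation}\label{sec:aligned}

Fix $k\ge r\ge3$ and $m\ge2$. We treat the two hosts together, so let $(H,J)$ be either $(P_k,P_r)$ or $(K_k,K_r)$, with $V(H)=\{0,\dots,k-1\}$. An \emph{$i$-box} in a power of $H$ is a product in which $i$ factors are copies of $J$ in $H$ and the other factors are single vertices. A \emph{segment} is a $1$-box. In the grid, the forbidden subgraphs are exactly the $m$-boxes.

Let $\Sigma$ be an $(H,J)$-saturated graph with $\sigma(H)$ edges, as in Proposition \ref{lower}. We will put $\Sigma$ on almost every line, and use a small set of vertices to extend each new segment to an $m$-box. Fix $\varepsilon\in(0,1)$.

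\begin{claim}\label{hubs}
There are an integer $b$, disjoint sets $O,N\subseteq V(H^b)$ with $|O|\ge(1-\varepsilon)k^b$, and for each $x\in O$ a segment $J_x$ containing $x$, such that the line of $J_x$ meets $N$ exactly in $V(J_x)\setminus\{x\}$.
\end{claim}

\begin{proof}
Put each vertex in $N$ independently with probability $p=\varepsilon/2$. Given $x$, fix a segment through $x$ in each of the $b$ lines through $x$. Conditioned on $x\notin N$, these segments have the required property independently, each with probability $p^{r-1}(1-p)^{k-r}$. Let $O$ be the set of all $x\notin N$ for which at least one of them has it. For large $b$, we get $\Pr(x\notin O)\le\varepsilon$ for every $x$, so some outcome is as required.
\end{proof}

\begin{observation}\label{blockgraph}
Let $T$ be the union of the segments $J_x$. Every segment in $T$ meets both $O$ and $N$, and $T$ contains no $2$-box. If $H=K_k$, then no line contains two disjoint segments of $T$.
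\end{observation}

\begin{proof}
All vertices of $T$ lie in $O\cup N$. A line containing an edge of $T$ has exactly $r-1$ vertices in $N$, so every segment in $T$ meets $O$. A vertex $x\in O$ lies in no segment $J_{x'}$ with $x'\ne x$. Hence $O$ is independent in $T$, and every segment meets $N$. Moreover, all edges of $T$ at $x$ lie in one line, which rules out $2$-boxes. Finally, a copy of $K_r$ in $T$ has only one vertex in $O$, so it contains all $r-1$ vertices of $N$ on its line.
\end{proof}

Let $\Lambda$ now be the set of pairs $\lambda=(J',c)$, where $J'$ is a copy of $J$ in $H$ and $c\in\mathbb{Z}/k\mathbb{Z}$. Write $H^d=W\bx R$, where $W$ is a product of \emph{blocks} $B_{\lambda,i}=H^b$ for $\lambda\in\Lambda$ and $i\in[m-1]$, and $R$ is the product of the remaining factors. The dimension $w=|\Lambda|(m-1)b$ of $W$ does not depend on $d$.

Call a vertex $x$ of $W$ \emph{ordinary} if all its block coordinates $x_{\lambda,i}$ lie in $O$. For ordinary $x$ and $\lambda\in\Lambda$, let $Y(x,\lambda)$ be the $(m-1)$-box obtained by replacing $x_{\lambda,i}$ with the segment $J_{x_{\lambda,i}}$ for every $i\in[m-1]$. Its only ordinary vertex is $x$, and we call the others \emph{$\lambda$-vertices}. A $\lambda$-vertex determines $\lambda$, since its coordinates outside $O$ all lie in blocks of $\lambda$. Let $W_0$ be the union of all the boxes $Y(x,\lambda)$.

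The \emph{label} of a line of $R$ is the sum of its fixed coordinates modulo $k$. For $\lambda=(J',c)$, let $D_\lambda\subseteq R$ consist of the segment $J'$ in each line with label $c$. Adjacent parallel lines have different labels, so $D_\lambda$ contains no $2$-box.

Define $G_0\subseteq W\bx R$ as follows. Take a copy of $W_0$ over every vertex of $R$. Over each ordinary vertex of $W$, put $\Sigma$ on every line of $R$. Over each $\lambda$-vertex, put $D_\lambda$.

\begin{claim}\label{nobox}
The graph $G_0$ contains no $m$-box. If $H=K_k$, then it contains no copy of $K_r^m$ at all.
\end{claim}

\begin{proof}
Consider first an $i$-box $Y\subseteq W_0$ with $i\ge1$. Edges of $W_0$ along a block project to edges of $T$. By Observation \ref{blockgraph}, the directions of $Y$ lie in distinct blocks. Let $B_{\lambda,i'}$ be one of these blocks. Then $Y$ has a vertex whose coordinate in $B_{\lambda,i'}$ lies in $N$. This is a $\lambda$-vertex, and all edges of $W_0$ at it run along blocks of $\lambda$. Hence all directions of $Y$ lie in blocks of $\lambda$, and $i\le m-1$. If $i=m-1$, then $Y$ has one direction in each block of $\lambda$. Choosing a vertex of $O$ in each of its segments, we see that $Y$ has an ordinary vertex.

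Now suppose that $Y\bx Y'$ is an $m$-box in $G_0$, with $Y\subseteq W$ and $Y'\subseteq R$. By the previous paragraph, $Y'$ has dimension at least one. Since $\Sigma$ is $J$-free, $Y$ has no ordinary vertex. So $Y'$ lies in some $D_\lambda$ and has dimension exactly one. Then $Y$ is an $(m-1)$-box in $W_0$ with no ordinary vertex, a contradiction.

Finally, let $H=K_k$ and consider a copy of $K_r^m$ in $G_0$. No line contains two disjoint copies of $K_r$ from $G_0$. Fix a vertex $v$ of the copy. Each of its $m$ cliques through $v$ lies in a line. In $K_k^d$, a vertex adjacent to two vertices of a line belongs to that line. So if two of these cliques were in the same line, the copy of $K_r^2$ that they span would be in that line too, which is impossible. Hence the $m$ cliques have different directions. Two vertices that differ in exactly two coordinates have exactly two common neighbors. By induction on the distance from $v$, it follows that the copy is the $m$-box spanned by these cliques, and we have excluded this.
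\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $r=2$, apply Theorem \ref{main1} with $F=Q_m$. For $r\ge3$, the lower bounds are in Proposition \ref{lower}. For the upper bounds, use Claim \ref{nobox} to extend $G_0$ to a saturated graph $G$.

Let $x\in V(W)$ be ordinary, and let $e\notin E(G_0)$ be an edge over $x$ in a line of $R$ with label $c$. Adding $e$ to the copy of $\Sigma$ on this line creates a copy $J'$ of $J$. With $\lambda=(J',c)$, the product of this segment with $Y(x,\lambda)$ is an $m$-box in $G_0+e$. Therefore $e\notin E(G)$, and $G$ has exactly $\sigma(H)$ edges on every line of $R$ over an ordinary vertex.

At most an $|\Lambda|(m-1)\varepsilon$ fraction of the vertices of $W$ are not ordinary, and there are $wk^{d-1}$ lines along $W$. Thus
\[
e(G)\le\Bigl(\sigma(H)+|\Lambda|(m-1)\,e(H)\,\varepsilon+\frac{w\,e(H)}{d}\Bigr)dk^{d-1}.
\]
Let $d\to\infty$, and then let $\varepsilon\to0$.
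\end{proof}

\section{Concluding remarks}\label{sec:conclu}

The assumption that $F$ is cubical cannot be dropped from Theorem \ref{main1}. For instance, Theorem \ref{main2} shows that $\sat(K_3^d,K_3^2)$ has order $d3^d$. We do not know whether the other two assumptions are needed, that is, whether $\sat(Q_d,F)=O(2^d)$ for every cubical graph $F$. Our proof relies on the fact that the dense graphs $D_\kappa$ look like trees from the point of view of $F$. This cannot be arranged for all $F$, since every subgraph of a large hypercube with a positive fraction of the edges contains an $8$-cycle \cite{Chu}. Graphs whose cycle space is spanned by cycles of length at most six are a natural next case, as the hypercube has a $3$-edge-coloring with no monochromatic $C_4$ or $C_6$ \cite{Con}. For these graphs, the missing step is an analogue of Claim \ref{free} for $6$-cycles.

The constant in Theorem \ref{main1} is very large, mainly because of Claim \ref{subcubes}. For $F=Q_m$ and $\Gamma=Q_d$, the constant of order $m^2$ obtained in \cite{MNS} is far better. It would be interesting to know whether $C(F,\Delta)$ can be taken polynomial in $|V(F)|$ and $\Delta$. One may also ask whether the error terms in Theorem \ref{main2} for $r\ge3$ can be reduced to $O(k^d)$.

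\end{document}
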